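\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Poincar\'e polynomials of $\vee$-systems]{Poincar\'e polynomials, freeness and parallel vector fields of complex $\vee$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feigin and Veselov proved that the arrangement of a harmonic $\vee$-system is free and found its Poincar\'e polynomial. We give a formula for the Poincar\'e polynomial of every complex $\vee$-system without degenerate subsystems. It is a weighted average of products of linear factors, which are determined by the lengths of the covectors. The formula leads to a freeness criterion that does not involve $\vee$-parallel vector fields, and to a condition under which a single such field gives an integer factor of the Poincar\'e polynomial. We also construct polynomial $\vee$-parallel fields for all proper irreducible subsystems. Finally, we determine which members of the classical series are harmonic, and find a new harmonic family.
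\end{abstract}

\maketitle

\section{Introduction}

A central hyperplane arrangement $\Delta$ in $V=\C^n$ is {\it free} in the sense of Saito \cite{Saito} if the polynomial vector fields tangent to it form a free module $Der(\log\Delta)$. By Terao's theorem \cite{Terao}, the Poincar\'e polynomial of the complement $\Sigma=V\setminus\Delta$ is then
\begin{equation}\label{terao}
P_\Delta(t)=\prod_{i=1}^n(1+\kappa_it),
\end{equation}
where $\kappa_i$ are the degrees of the generators. Feigin and Veselov \cite{FV} conjectured that the arrangement of every $\vee$-system is free, together with all its restrictions.

The $\vee$-systems appeared in Veselov's work on the WDVV equations \cite{V1,V2}. Let $\A\subset V^*$ be a finite set of pairwise non-collinear covectors for which the canonical form
$$
(u,v)=\sum_{\a\in\A}\a(u)\a(v)
$$
is non-degenerate. We use this form to identify $V^*$ with $V$, so that $\a^\vee=\a$ and $\sum\a\otimes\a=\Id$. A {\it flat} is a subspace $W$ spanned by elements of $\A$. We put
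$$
\A_W=\A\cap W,\qquad C_W=\sum_{\a\in\A_W}\a\otimes\a .
$$
The set $\A$ is a {\it $\vee$-system} if, for every two-dimensional flat $\Pi$, each $\a\in\A_\Pi$ is an eigenvector of $C_\Pi$. Equivalently \cite{V2}, the operators
\begin{equation}\label{omega}
\Omega(u)=\sum_{\a\in\A}\frac{\a(u)}{\a(x)}\,\a\otimes\a,\qquad u\in V,
\end{equation}
commute at every point $x\in\Sigma$, where $\Delta$ consists of the hyperplanes $\a(x)=0$. A vector field $\psi$ is {\it $\vee$-parallel} if for some $\kappa$
\begin{equation}\label{par}
\p_u\psi=\kappa\,\Omega(u)\psi,\qquad u\in V.
\end{equation}
A polynomial solution of \eqref{par} is a gradient logarithmic field, homogeneous of degree $\kappa$ \cite[Theorem 3]{FV}. The system is {\it harmonic} if there are $n$ such fields, independent at a generic point, whose degrees $\kappa_i$ add up to $|\A|$.

It was proved in \cite{FV} that harmonic systems are free, with Poincar\'e polynomial \eqref{terao}, and the conjecture was checked for the known examples. Recent progress concerns real $\vee$-systems. De Borbon, Panov and Veselov \cite{BPV} proved that their arrangements are simplicial, and classified those of rank three with at most 27 covectors. De Borbon and Veselov \cite{BV} proved that there are finitely many irreducible ones in each rank $n\ge3$, up to projective equivalence. Panov \cite{Panov} showed that in rank three these have at most 186 covectors.

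In this paper we consider complex $\vee$-systems of any rank, which need not be harmonic. A non-zero flat $W$ is {\it irreducible} if $\A_W$ is not contained in the union of two complementary proper subspaces of $W$. For such a flat put
$$
\nu_W=\frac1{\dim W}\sum_{\a\in\A_W}a_\a,\qquad a_\a=(\a,\a).
$$
We call $\A$ {\it regular} if $\nu_W\ne0$ for all irreducible flats. Every real $\vee$-system is regular, and so is the generic member of each known family. Let $\Delta^\a$ be the restriction of $\Delta$ to the hyperplane $\a(x)=0$. Our main result (Theorem \ref{main}) is that for every regular $\vee$-system
$$
n\,P_\Delta(t)=\sum_{\a\in\A}\bigl(a_\a+(2-a_\a)t\bigr)P_{\Delta^\a}(t).
$$
By iteration, $P_\Delta$ is a weighted average of products of the form \eqref{terao}, one for each complete flag of flats. At $t=1$ the formula extends the simpliciality theorem of \cite{BPV}. For real systems of rank three it can be deduced from that theorem and the linear relations between the $a_\a$ in \cite{BPV}. In higher rank it is, as far as we know, new even for the restrictions of Coxeter systems.

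Section 2 collects the facts we need about subsystems and restrictions, and Section 3 contains the proof of the formula. In Section 4 we apply it to freeness and to the factorisation \eqref{terao} (Theorems \ref{free} and \ref{factor}). In Section 5 we construct polynomial $\vee$-parallel fields for subsystems (Theorem \ref{sub}). In Section 6 we complete the analysis of the classical series begun in \cite{FV} (Theorem \ref{classical}). We do not prove the conjecture itself.

\section{Subsystems and restrictions of regular $\vee$-systems}

The material of this section is essentially known \cite{CHL,FV1,FV2}. We include the arguments because we need to keep track of regularity.

Let $W$ be a flat and $\a\in\A_W$. Adding the $\vee$-conditions over the planes $\Pi$ with $\a\in\Pi\subset W$ shows that $\a$ is an eigenvector of $C_W$. Since $C_W$ is self-adjoint, it commutes with $C_{W'}$ for every flat $W'\subset W$. If $W$ is irreducible, only one eigenvalue can occur, and the trace gives
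$$
C_W|_W=\nu_W\Id .
$$
In general $W$ is the direct sum of its irreducible components $W_i$. These are mutually orthogonal, because two covectors from different components span a plane containing no other element of $\A$.

From now until the end of Section 5 we assume that $\A$ is regular. Then $C_W$ is invertible on $W$, so
$$
V=W\oplus W^\perp,\qquad W^\perp=\ker C_W .
$$
For irreducible $W$ the subsystem $\A_W$ is a regular $\vee$-system on $W$, with canonical form $\nu_W(\cdot,\cdot)$.

Let $U\supset W$ be a flat with $\dim U=\dim W+1$. Exactly one irreducible component $U_0$ of $U$ is not contained in $W$, and we put $a(W,U)=\nu_{U_0}$.

\begin{lem}\label{restr}
The restriction of $\Delta$ to $W^\perp$ is the arrangement of a regular $\vee$-system $\{\b_U\}$. Its canonical form is the restriction of $(\cdot,\cdot)$, and $(\b_U,\b_U)=a(W,U)$.
\end{lem}

\begin{proof}
The line $U\cap W^\perp$ is orthogonal to the other components of $U$, so it lies in $U_0$. Hence $C_U|_{W^\perp}=\b_U\otimes\b_U$, where $\b_U$ spans this line and $(\b_U,\b_U)=\nu_{U_0}$. For any flat $U'\supset W$ we have
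$$
\sum_{U\subset U'}\b_U\otimes\b_U=C_{U'}|_{W^\perp}.
$$
The case $U'=V$ identifies the canonical form. Each $\b_U$ in the sum lies in an irreducible component of $U'$, so it is an eigenvector with non-zero eigenvalue. This gives both the $\vee$-conditions and regularity.
\end{proof}

\section{Logarithmic vector fields and the Poincar\'e polynomial}

Let $\chi_\Delta(t)=t^nP_\Delta(-1/t)$ be the characteristic polynomial of $\Delta$ \cite{OT}.

\begin{thm}\label{main}
For every regular $\vee$-system $\A$ of rank $n$,
\begin{equation}\label{recP}
n\,P_\Delta(t)=\sum_{\a\in\A}\bigl(a_\a+(2-a_\a)t\bigr)P_{\Delta^\a}(t).
\end{equation}
Equivalently,
\begin{equation}\label{rec}
n\,\chi_\Delta(t)=\sum_{\a\in\A}\bigl((t+1)a_\a-2\bigr)\chi_{\Delta^\a}(t).
\end{equation}
\end{thm}

The case $n=1$ is trivial, so let $n\ge2$. We show that the logarithmic vector fields on a suitable compactification form a bundle of algebras, and compute a Chern number on its spectrum. This spectrum is a logarithmic version of the analytic spectrum of an $F$-manifold \cite{Hertling}. The line bundle $L$ below plays the same role as in the theory of Gorenstein covers \cite{CE}.

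\subsection*{The compactification}
Let $M=M(\Delta)$ be the wonderful model of De Concini and Procesi \cite{DP}. It is obtained from $\PP(V)$ by blowing up all the subspaces $\PP(W^\perp)$, $0\ne W\ne V$, in order of increasing dimension. The complement of $\PP(\Sigma)$ in $M$ is a normal crossing divisor with components
$$
E_W\cong M(\Delta_W)\times M(\Delta^W).
$$
Here $\Delta_W$ is the arrangement of $\A_W$, and $\Delta^W$ is the restriction of $\Delta$ to $W^\perp$. The map $E_W\to\PP(V)$ factors through the second factor. We write $\cO(1)$ for every pull-back of the hyperplane bundle, $H$ for its class, and $x$ for the tautological section of $V\otimes\cO(1)$.

Let $T_\Delta$ be the logarithmic tangent bundle of $M$. For every integer $t$,
\begin{equation}\label{aluffi}
(t-1)\int_M c_{n-1}\bigl(T_\Delta\otimes\cO(t-1)\bigr)=\chi_\Delta(t).
\end{equation}
This is a form of a result of Aluffi \cite{Al1,Al2}. Indeed, $c(T_\Delta)$ pushes forward to the Chern--Schwartz--MacPherson class of $\PP(\Sigma)$, and this class is additive. For a linear subspace $\PP(X)$ the analogue of the left hand side is $t^{\dim X}-1$. M\"obius inversion then gives \eqref{aluffi}.

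We recall the local structure of $M$. The divisors through a point $q\in M$ correspond to a chain of flats $W^1\subset\dots\subset W^k$. Put $W^0=0$, let $s_1,\dots,s_k$ be local equations of the divisors, and trivialise $\cO(1)$. For $\a\in W^j\setminus W^{j-1}$ the function $\a(x)$ equals $s_j\cdots s_k$ times a unit, and for $\a\notin W^k$ it is a unit. If $\a_1,\dots,\a_n\in\A$ is a basis adapted to the chain, then the forms $d\log(\a_i/\a_n)$, $i<n$, are a frame of $T_\Delta^*$.

Let $\D$ be the sheaf of sections $v$ of $V\otimes\cO(1)$ for which all the functions
$$
f_\a(v)=\a(v)/\a(x),\qquad\a\in\A,
$$
are regular. By the local description, $\D$ is a vector bundle with fibre coordinates $f_{\a_1},\dots,f_{\a_n}$, and $\D/\cO x=T_\Delta$. Up to a unit,
\begin{equation}\label{det}
\det\bigl(\D\to V\otimes\cO(1)\bigr)=\prod_j s_j^{\dim W^j}.
\end{equation}
The functions $f_\a$ embed $\D$ as a subbundle of the trivial bundle $\C^\A$. It is the tautological bundle of the arrangement, cf.\ \cite{BEST}.

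Near a generic point of the divisor $E_W=\{s=0\}$ we can write
$$
x=sx'+x'',\qquad v=sv'+v'',\qquad x',v'\in W,\quad x'',v''\in W^\perp,
$$
and $v\in\D$ precisely when $v'$ and $v''$ are regular. On $E_W$ we have $f_\a=\a(v')/\a(x')$ for $\a\in W$, and $f_\a=\a(v'')/\a(x'')$ for $\a\notin W$. Hence
$$
\D|_{E_W}=\D_W\oplus\D^W\subset\C^{\A_W}\oplus\C^{\A\setminus\A_W},
$$
where $\D_W$ and $\D^W$ are the pull-backs of the corresponding bundles on $M(\Delta_W)$ and $M(\Delta^W)$. Both sides are subbundles, so the equality holds on the whole of $E_W$. The map $\D\to V\otimes\cO(1)$ is zero on $\D_W$.

Let $\varepsilon_W$ be the component of $x$ in $\D_W$. Then $f_\a(\varepsilon_W)$ equals $1$ for $\a\in W$ and $0$ otherwise. Thus the residue along $E_W$ of a section of $T_\Delta^*\subset\D^*$ is its value on $\varepsilon_W$.

\subsection*{The multiplication}
On $\PP(\Sigma)$ define $u*v=\Omega(u)v$. This product is commutative and has unit $x$. It is associative because the operators \eqref{omega} commute, and it satisfies
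\begin{equation}\label{frob}
(u*v,x)=(u,v).
\end{equation}

\begin{lem}\label{alg}
The product extends to $\D$, and $\D_W$ is an ideal of $\D|_{E_W}$. If $W_i$ are the irreducible components of $W$, then $\varepsilon_W=\sum_i\nu_{W_i}e_i$, where $e_i$ are orthogonal idempotents whose sum is the unit of $\D_W$.
\end{lem}

\begin{proof}
By Hartogs' theorem and continuity it is enough to work at generic points of $E_W$. For $u\in\D$ the operator $\Omega(u)=\sum f_\a(u)\,\a\otimes\a$ is regular. On $E_W$ the function $f_\a(u)$ with $\a\notin W$ depends only on the flat $U=W+\C\a$. So on $E_W$
$$
\Omega(u)=\sum_{\a\in\A_W}f_\a(u)\,\a\otimes\a+\sum_Uf_U(u)\,(C_U-C_W).
$$
This operator preserves $W^\perp=\ker C_W$, and therefore $u*v\in\D$ for all $v\in\D$. If $v$ is divisible by $s$ as a $V$-valued function, then so is $u*v$. Thus $\D_W$ is an ideal. For $u,v\in\D_W$ we have
$$
(u*v)'=\sum_{\a\in\A_W}f_\a(u)\,\a(v')\,\a .
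$$
Let $\varepsilon_i\in\D_W$ correspond to the component of $x'$ in $W_i$, so that $\varepsilon_W=\sum\varepsilon_i$. Then $(\varepsilon_i*v)'=C_{W_i}v'$, and we can take $e_i=\varepsilon_i/\nu_{W_i}$.
\end{proof}

Let $\pi\colon Y=\operatorname{Spec}_M\D\to M$. This is a finite flat morphism of degree $n$. We do not need $Y$ to be reduced or irreducible. Denote by $p\colon\pi^*\D\to\cO_Y$ the tautological algebra homomorphism.

The idempotent $e_i$ defines an open and closed subscheme $Z_{W,i}$ of $\pi^{-1}(E_W)$, which is a Cartier divisor on $Y$. The function $p(\varepsilon_W)$ equals $\nu_{W_i}$ on $Z_{W,i}$. It vanishes on the part of $\pi^{-1}(E_W)$ outside these divisors. Put
$$
Z_W=\sum_iZ_{W,i},\qquad Z=\sum_WZ_W .
$$

\begin{lem}\label{hyp}
The classes $H$ and $\sum_{W,i}\nu_{W_i}Z_{W,i}$ have the same degree on every complete curve in $Y$.
\end{lem}

\begin{proof}
Near a point $\zeta\in Y$ choose $\ell\in V^*$ with $\ell(x)\ne0$, and put $f_\ell(v)=\ell(v)/\ell(x)$. Then $f_\ell(x)=1$ and $f_\ell(\varepsilon_W)=0$. As a local equation $g_{W,i}$ of $Z_{W,i}$ take an equation of $E_W$ if $\zeta\in Z_{W,i}$, and $1$ otherwise. The local section
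$$
p-f_\ell-\sum_{W,i}\nu_{W_i}\,d\log g_{W,i}
$$
of $\pi^*\D^*$ vanishes on $x$ and on all the $\varepsilon_W$. It is therefore a section of $\pi^*\Omega^1_M$.

Since $f_\ell-f_{\ell'}=d\log(\ell/\ell')$, these sections exhibit the cocycle
$$
d\log(\ell/\ell')+\sum\nu_{W_i}\,d\log(g_{W,i}/g'_{W,i})
$$
as a coboundary. Pull this back to the normalisation $\Gamma$ of a curve in $Y$. Up to a non-zero constant, the class of the cocycle in $H^1(\Gamma,\Omega^1_\Gamma)=\C$ is the degree of $H-\sum\nu_{W_i}Z_{W,i}$ on $\Gamma$. So this degree is zero.
\end{proof}

\begin{lem}\label{line}
The sheaf
$$
L=\{w\in\pi^*\D:\ u*w=p(u)w\ \text{ for all }u\}
$$
is a line subbundle of $\pi^*\D$, and $c_1(L)=2H-2Z$.
\end{lem}

\begin{proof}
In an analytic neighbourhood of $q\in M$ the algebra $\D$ is a product of algebras $\D_\zeta$, $\zeta\in\pi^{-1}(q)$, with units $e_\zeta$. By \eqref{frob} the factors are mutually orthogonal. Let $g_\zeta$ be the product of the equations of those $E_W$ for which $\zeta\in Z_W$. On each such $E_W$ we have $\D_\zeta\subset\D_W$. Hence the sections of $\D_\zeta$, viewed as $V$-valued functions, are divisible by $g_\zeta$.

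For each $W$ with $q\in E_W$ we have $\sum_{\zeta\in Z_W}\operatorname{rk}\D_\zeta=\dim W$. Comparing with \eqref{det}, we obtain
$$
V\otimes\cO=\bigoplus_\zeta g_\zeta^{-1}\D_\zeta .
$$
The sum is orthogonal, so the canonical form is non-degenerate on each summand. Thus the functional $\varphi(u)=g_\zeta^{-2}(u,x)=g_\zeta^{-2}(u,e_\zeta)$ is regular on $\D_\zeta$, and the pairing $\varphi(u*v)$ is non-degenerate.

Near $\zeta$ define $w\in\pi^*\D_\zeta$ by $\varphi(w*u)=p(u)$. Then $w\in L$ because $p$ is multiplicative. Also $\varphi(w)=1$, so $w$ vanishes nowhere. Any $w'\in L$ lies in $\pi^*\D_\zeta$ and satisfies $\varphi(w'*u)=p(u)\varphi(w')$, so $w'=\varphi(w')w$. Hence $L$ is a line subbundle generated by $w$. Finally $(w,x)=g_\zeta^2$, so the map $(\cdot,x)\colon L\to\cO(2)$ has divisor $2Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An invertible element of an algebra of dimension at least two does not span an ideal. So $x$ and $L$ are independent at every point, and there is an exact sequence of vector bundles on $Y$
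$$
0\to L\to\pi^*T_\Delta\to\Q\to0 .
$$
Put $c=c_{n-2}(\Q\otimes\cO(t-1))$. By \eqref{aluffi} and Lemmas \ref{line} and \ref{hyp},
\begin{equation}\label{sum}
\begin{split}
n\,\chi_\Delta(t)&=(t-1)\int_Y\bigl((t+1)H-2Z\bigr)\,c\\
&=\sum_{W,i}\bigl((t+1)\nu_{W_i}-2\bigr)\,(t-1)\int_{Z_{W,i}}c .
\end{split}
\end{equation}
On $Z_W$ the unit of $\D_W$ acts on $L$ as the identity, so $L\subset\D_W$. Omitting pull-backs from the notation, we get an exact sequence
$$
0\to\D_W/L\to\Q|_{Z_W}\to T_{\Delta^W}\to0 .
$$

If $W=\C\a$, then $Z_W=M(\Delta^\a)$ and $L=\D_W$. By \eqref{aluffi} the corresponding term of \eqref{sum} is $((t+1)a_\a-2)\chi_{\Delta^\a}(t)$.

Suppose that $r=\dim W\ge2$. By Lemma \ref{alg}, $\varepsilon_W$ is invertible in $\D_W$, so it gives a nowhere vanishing section of $\D_W/L$. Hence $c|_{Z_W}$ is divisible by
$$
H\cdot c_{n-r-1}\bigl(T_{\Delta^W}\otimes\cO(t-1)\bigr).
$$
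This class has degree $n-r$ and is pulled back from $M(\Delta^W)$, which has dimension $n-r-1$. So it vanishes, and these flats do not contribute to \eqref{sum}.
\end{proof}

Consider a complete flag of flats $F\colon 0=W^0\subset W^1\subset\dots\subset W^n=V$, and put
$$
a_i(F)=a(W^{i-1},W^i),\qquad \kappa_i(F)=\frac{2}{a_i(F)}-1,\qquad \mu(F)=\frac1{n!}\prod_{i=1}^na_i(F).
$$
By Lemma \ref{restr} we can iterate \eqref{recP}. This gives a substitute for \eqref{terao} that does not depend on freeness.

\begin{cor}
For every regular $\vee$-system,
$$
P_\Delta(t)=\sum_F\mu(F)\prod_{i=1}^n\bigl(1+\kappa_i(F)\,t\bigr),\qquad\sum_F\mu(F)=1 .
$$
\end{cor}

At $t=1$ the lengths disappear from \eqref{recP}.

\begin{cor}
For every regular $\vee$-system $nP_\Delta(1)=2\sum_\a P_{\Delta^\a}(1)$, that is, $\Delta$ is combinatorially simplicial in the sense of \cite{CG}. If the hyperplanes are real in some coordinates, then the real arrangement is simplicial and $\Sigma$ is a $K(\pi,1)$ space.
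\end{cor}

\begin{proof}
For a real arrangement $P_\Delta(1)$ is the number of chambers \cite{OT}. So $2\sum P_{\Delta^\a}(1)$ counts the pairs consisting of a chamber and one of its walls. Every chamber has at least $n$ walls, and hence exactly $n$. The last claim is Deligne's theorem \cite{Deligne}.
\end{proof}

Here the covectors may be complex multiples of real ones, and the canonical form need not be real or definite. For real covectors the second statement is Theorem 1.6 of \cite{BPV}.

\smallskip
{\bf Example.} The family $AB_4$ of \cite{FV} consists of 18 covectors depending on a parameter $k$. All its restrictions have $\chi_{\Delta^\a}=(t-1)(t-5)(t-m_\a)$, with the following data.
$$
\begin{array}{c|cccc}
\a\ \text{proportional to}& e_i\ (i\le3)& e_i\pm e_j& e_4& e_1\pm e_2\pm e_3\pm e_4\\ \hline
\text{number}&3&6&1&8\\
a_\a&\frac13&\frac{3k-1}{3(3k+1)}&\frac{1-k}{3k+1}&\frac{1+k}{2(3k+1)}\\
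m_\a&3&5&7&4
\end{array}
$$
We have $\sum a_\a=4$, $\sum a_\a m_\a=16$ and $\sum m_\a=78$. So \eqref{rec} gives $\chi_\Delta=(t-1)(t-5)^2(t-7)$, in agreement with the known exponents.

\section{Freeness and factorisation}

We use two results of Abe \cite{Abe1,Abe2}, valid for any central arrangement $\Delta$ and any of its hyperplanes $\b=0$. The first is the inequality for the second Betti numbers
\begin{equation}\label{b2}
\delta_\b:=b_2(\Delta)-b_2(\Delta^\b)-|\Delta^\b|\,\bigl(|\Delta|-|\Delta^\b|\bigr)\ge0 .
\end{equation}
The second is the division theorem: if $\Delta^\b$ is free and $\chi_{\Delta^\b}$ divides $\chi_\Delta$, then $\Delta$ is free.

\begin{thm}\label{free}
Let $\A$ be a regular $\vee$-system of rank $n\ge3$. Suppose that $\chi_{\Delta^\a}(t)=g(t)(t-m_\a)$ for all $\a\in\A$, with a common polynomial $g$ and integers $m_\a$. Let $m=m_\b$ be the largest of these integers, and assume that
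\begin{equation}\label{short}
\re a_\a\le\frac2{m+1}\qquad\text{whenever }m_\a<m .
\end{equation}
Then $\chi_\Delta(t)=\bigl(t-|\Delta|+|\Delta^\b|\bigr)\chi_{\Delta^\b}(t)$, and if $\Delta^\b$ is free then so is $\Delta$.

In particular, a regular $\vee$-system of rank three which satisfies \eqref{short} with $m_\a=|\Delta^\a|-1$ is hereditarily free, with exponents $1,\,m,\,|\A|-m-1$.
\end{thm}

\begin{proof}
By \eqref{rec} we have $\chi_\Delta=gR$, where
$$
R(t)=\frac1n\sum_{\a\in\A}\bigl((t+1)a_\a-2\bigr)(t-m_\a)
$$
is a monic quadratic polynomial. Division of $R$ by $t-m$ gives
$$
\chi_\Delta=(t-m')\chi_{\Delta^\b}+R(m)\,g .
$$
The coefficients of $t^{n-1}$ and $t^{n-2}$ show that $m'=|\Delta|-|\Delta^\b|$ and $R(m)=\delta_\b$. Now $\re R(m)\le0$ by \eqref{short}, so $R(m)=0$ by \eqref{b2}. It remains to apply the division theorem. In rank three we can take $g=t-1$, and all arrangements of rank at most two are free.
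\end{proof}

For example, in the family $F_3(\tau)$ of \cite{FV} the three covectors proportional to $e_i$ have $m_\a=3$ and $a_\a=1/3$ for all complex $\tau$. The other ten covectors have $m_\a=5$, so the theorem applies. It also applies to the 31 planes of the restriction $(H_4,A_1)$. There six covectors have $m_\a=9$ and $a_\a=1/6$, and the others have $m_\a=11$ \cite{OS}.

The factorisation \eqref{terao} was obtained in \cite{FV} from $n$ independent $\vee$-parallel fields with a prescribed sum of degrees. Theorem \ref{main} allows us to treat the fields one at a time.

\begin{thm}\label{factor}
Let $\A$ be a regular $\vee$-system, and let $\psi\ne0$ be a polynomial $\vee$-parallel field of degree $\kappa\ge2$. Suppose that $\psi$ vanishes only at the origin. This is always so if $\kappa\nu_W$ is not a positive integer for any irreducible flat $W\ne V$. If
$$
\re a_\a\le\frac2{\kappa+1}\qquad\text{for all }\a\in\A,
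$$
then $1+\kappa t$ divides $P_\Delta(t)$. If in addition $n=3$, then $\Delta$ is free.
\end{thm}

\begin{proof}
Suppose first that $\psi(z)=0$ for some $z\ne0$, and let $W$ be spanned by the covectors vanishing at $z$. Let $\psi_j(h)$, $j\ge1$, be the lowest non-zero homogeneous term of $\psi(z+h)$. At the point $x=z+h$ we have $\Omega(h)=C_W+O(h)$. So \eqref{par} with $u=h$ gives $j\psi_j=\kappa C_W\psi_j$. Hence $j=\kappa\nu_{W_i}$ for some component $W_i$ of $W$. This proves the sufficient condition for non-vanishing.

Next we count the solutions of $\psi(x)=x$, following an idea of Haiman for Coxeter groups \cite{Haiman}. The functions $f_\a=\a(\psi)/\a(x)$ are polynomials, and by \eqref{par} the Jacobian matrix of $\psi$ is
$$
d\psi=\kappa\sum_{\a\in\A} f_\a\,\a\otimes\a .
$$
Let $\psi(z)=z$, and define $W$ as before. For $\a\notin W$ we have $f_\a(z)=1$. For $\a\in W$, differentiating $\a(\psi)=f_\a\,\a(x)$ shows that $\a$ is an eigenvector of $d\psi(z)$ with eigenvalue $f_\a(z)$. So $f_\a(z)$ takes a single value $\lambda_i$ on each irreducible component $W_i$, and
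$$
d\psi(z)=\kappa\Bigl(\Id+\sum_i(\lambda_i-1)C_{W_i}\Bigr).
$$
This operator acts on $W^\perp$ by $\kappa$, and on $W_i$ by $\lambda_i=\kappa\bigl(1+(\lambda_i-1)\nu_{W_i}\bigr)$. Since $\kappa\ne1$, no $\lambda_i$ equals $1$. Thus all the solutions are simple.

The map $\psi$ preserves every intersection $X$ of hyperplanes of $\Delta$. By B\'ezout's theorem $X$ contains exactly $\kappa^{\dim X}$ solutions. By M\"obius inversion, $\chi_\Delta(\kappa)$ is the number of solutions in $\Sigma$. Likewise $\chi_{\Delta^\a}(\kappa)$ is the number of solutions lying on the hyperplane $\a=0$ and on no other. All these numbers are non-negative, so the real part of \eqref{rec} at $t=\kappa$ gives
$$
0\le n\chi_\Delta(\kappa)=\sum_\a\bigl((\kappa+1)\re a_\a-2\bigr)\chi_{\Delta^\a}(\kappa)\le0 .
$$
Hence $\chi_\Delta(\kappa)=0$. For $n=3$ the inequalities $\chi_{\Delta^\a}(\kappa)\ge0$ mean that $m_\a\le\kappa$. So \eqref{short} holds, and Theorem \ref{free} applies.
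\end{proof}

In particular, $P_\Delta$ factorises over the integers as soon as there are $n-2$ such fields of distinct degrees. Neither their independence nor a condition on the sum of their degrees is needed.

\section{Parallel vector fields of subsystems}

For a general $\vee$-system the only evident polynomial solution of \eqref{par} is the Euler field. We now show that a system which extends to a higher rank always has another one.

\begin{thm}\label{sub}
Let $\A$ be an irreducible regular $\vee$-system, and let $W\ne V$ be an irreducible flat with $\dim W\ge2$. Then $\A_W$ has a non-zero polynomial $\vee$-parallel vector field of degree at least $2$.
\end{thm}

\begin{proof}
Since $\A$ is irreducible, some $\b\in\A\setminus W$ is not orthogonal to $W$. The flat $W+\C\b$ is then irreducible, and we may assume that it equals $V$. Write $V=W\oplus\C e$ with $e\perp W$ and $(e,e)=1$, and put $\nu=\nu_W$. The covectors outside $W$ have the form $b_\gamma(e+\gamma)$, where $b_\gamma\ne0$ and the vectors $\gamma\in W$ are distinct and not all zero. Consider the power sums
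$$
p_j(y)=\sum_\gamma b_\gamma^2\,(\gamma,y)^j,\qquad y\in W.
$$
From $\sum\a\otimes\a=\Id$ we get $p_0=1$, $p_1=0$ and $p_2=(1-\nu)(y,y)$.

If all the $p_j$ were invariant under the orthogonal group $O(W)$, then so would be $\sum b_\gamma^2\exp(\gamma,y)$, and hence the finite set $\{\gamma\}$. This is impossible for $\dim W\ge2$. Let $k\ge3$ be the least index for which $p_k$ is not invariant.

Let $u\in W$, and let $\Omega_W(u)$ be the part of the sum \eqref{omega} over $\A_W$. At the point $x=y+e$ we have, in block form,
$$
\Omega(e)=\begin{pmatrix}A&\xi\\ \xi^T&*\end{pmatrix},\qquad
\Omega(u)=\begin{pmatrix}\Omega_W(u)+B&\eta\\ \eta^T&*\end{pmatrix}.
$$
The entries $A,B,\xi,\eta$ are power series in $y$. Up to non-zero numerical factors, their terms of degree $j$ are
$$
A_j\sim\Hess p_{j+2},\quad B_j\sim\p_u\Hess p_{j+3},\quad \xi_j\sim\nabla p_{j+1},\quad \eta_j\sim\p_u\nabla p_{j+2}.
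$$
The upper left block of the relation $[\Omega(e),\Omega(u)]=0$ reads
$$
[\Omega_W(u),A]=[A,B]+\xi\otimes\eta-\eta\otimes\xi .
$$

Take the terms of degree $k-3$ in $y$. Since $\Omega_W(u)$ has degree $-1$, the left hand side gives a non-zero multiple of $[\Omega_W(u),\Hess p_k]$. Since $A_0$ is scalar and $\xi_0=0$, the right hand side involves only the $p_j$ with $j<k$. It is therefore an $O(W)$-equivariant polynomial in $y$ and $u$, linear in $u$, with skew-symmetric values. By the first fundamental theorem for the orthogonal group,
$$
[\Omega_W(u),\Hess p_k]=c\,(y,y)^{k/2-2}(u\otimes y-y\otimes u)
$$
for some constant $c$, which is zero if $k$ is odd.

We have $\Omega_W(u)y=C_Wu=\nu u$. So for even $k$
$$
[\Omega_W(u),\Hess(y,y)^{k/2}]=k(k-2)\nu\,(y,y)^{k/2-2}(u\otimes y-y\otimes u).
$$
It follows that the Hessian of the polynomial
$$
F=p_k-\frac{c}{k(k-2)\nu}\,(y,y)^{k/2}
$$
commutes with $\Omega_W(u)$. Here $F\ne0$ by the choice of $k$. Applying the commutator to $y$ gives
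$$
\p_u\nabla F=(k-1)\,\nu^{-1}\Omega_W(u)\nabla F .
$$
The canonical form of $\A_W$ is $\nu(\cdot,\cdot)$, so this is equation \eqref{par} for $\A_W$ with $\kappa=k-1$.
\end{proof}

Thus the potential of the field is the first power sum which is not a function of $(y,y)$, corrected by a power of $(y,y)$.

\section{Harmonic systems in the classical series}

Regularity is not needed in this section. Consider the $\vee$-systems of Chalykh and Veselov \cite{CV}
$$
B_n(c)=\Bigl\{\sqrt{c_ic_j}\,(e_i\pm e_j),\ 1\le i<j\le n;\quad\sqrt{2c_i(c_i+c_0)}\,e_i,\ 1\le i\le n\Bigr\},
$$
where $n\ge2$, the parameters $c_1,\dots,c_n$ are non-zero, and $\sigma=c_0+\dots+c_n\ne0$. The canonical form is $2\sigma\sum c_i\,dx_i^2$.

Feigin and Veselov \cite{FV} proved that all the systems $A_n(c)$ are harmonic, and that so is $B_n(c)$ when all $c_i+c_0\ne0$. In the remaining case $c_1=\dots=c_k=-c_0$ they showed that the system is harmonic if the other $c_j$ equal $2c_1$, and that $B_3(-1;1,1,3)$ is not. They expected the general such system not to be harmonic. The complete answer is as follows.

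\begin{thm}\label{classical}
Suppose that $c_i+c_0=0$ precisely for $1\le i\le k$, where $k\ge1$.

If $k\ge2$, then $B_n(c)$ is harmonic if and only if $c_j=2c_1$ for all $j>k$.

If $k=1$, then $B_n(c)$ is harmonic if and only if $c_2=\dots=c_n$.
\end{thm}

\begin{proof}
Put $\kappa=2n-k-1$. An elementary computation shows that in both cases the stated condition is equivalent to
\begin{equation}\label{cond}
\kappa c_j=2\sigma\qquad\text{for all }j>k .
\end{equation}
By Saito's criterion, $Der(\log\Delta)$ has the basis \cite{OT}
$$
\theta_r=\sum_ix_i^{2r-1}\p_i\quad(1\le r<n),\qquad
\theta=x_1\cdots x_k\,(x_{k+1}\cdots x_n)^2\sum_ix_i^{-1}\p_i .
$$
The hyperplane $x_1=0$ does not belong to $\Delta$. The fields $\theta_r$ are tangent to it and independent at its generic point. So the first components of the logarithmic fields, restricted to $x_1=0$, form the principal ideal generated by the monomial
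$$
N=x_2\cdots x_k\,(x_{k+1}\cdots x_n)^2,\qquad\deg N=\kappa .
$$

If the system is harmonic, then $Der(\log\Delta)$ has a basis of $\vee$-parallel fields \cite[Theorem 4]{FV}. After scaling, one of them, $\psi=\sum\psi^i\p_i$, has degree $\kappa$ and satisfies $\psi^1|_{x_1=0}=N$. Take the first component of \eqref{par} with $u=\p_j$, $j\ge2$. Only the covectors $\sqrt{c_1c_j}(e_j\pm e_1)$ contribute, and on $x_1=0$ we get
$$
\p_j\psi^1=\frac{\kappa c_j}{2\sigma}\Bigl(\frac{\psi^j+\psi^1}{x_j}-\frac{\psi^j-\psi^1}{x_j}\Bigr)=\frac{\kappa c_j}{\sigma}\,\frac{\psi^1}{x_j}.
$$
For $j>k$ this is \eqref{cond}.

Conversely, assume \eqref{cond}. The potentials of degrees $2,4,\dots,2n-2$ in \cite[Section 4]{FV} exist for all $c$. The one of degree $2r$ is a non-zero multiple of $\sum c_ix_i^{2r}$ plus a polynomial in the lower sums of this kind. So their gradients generate the same module as $\theta_1,\dots,\theta_{n-1}$. It remains to find a potential of degree $2n-k$ whose gradient is not tangent to $x_1=0$. For $k\ge2$ this is the potential $x_1N$ found in \cite{FV}.

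Let $k=1$. Equation \eqref{par} for a potential depends on $c$ and $\kappa$ only through the numbers $\lambda_i=\kappa c_i/(2\sigma)$, $0\le i\le n$, and it depends on them polynomially. By \eqref{cond} we have $\lambda_2=\dots=\lambda_n=1$. Treat $\lambda_0$ and $\lambda_1$ for the moment as independent parameters with large real parts, and consider
$$
\int_0^{x_1}z^{2\lambda_0}(x_1^2-z^2)^{\lambda_1}\prod_{j\ge2}(x_j^2-z^2)\,dz .
$$
The computation in the proof of \cite[Theorem 7]{FV} shows that this is a potential, because the boundary terms of the total derivative occurring there vanish. After division by $\frac12B(\lambda_0+\frac12,\lambda_1+1)$ the integral becomes
$$
F=\sum_{r=0}^{n-1}(-1)^r\frac{(\lambda_0+\frac12)_r}{(\lambda_0+\lambda_1+\frac32)_r}\,x_1^{2r+1}\,\mathsf e_{n-1-r}(x_2^2,\dots,x_n^2).
$$
Here $(\cdot)_r$ is the Pochhammer symbol and $\mathsf e_j$ are the elementary symmetric polynomials. This expression is rational in $\lambda_0$ and $\lambda_1$, so it remains a potential at the required values $\lambda_1=-\lambda_0=c_1/c_2$. It has degree $2n-1$, and $\p_1F|_{x_1=0}=N\ne0$.
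\end{proof}

The case $k=1$ gives a one-parameter family of harmonic systems in every rank, of which only the member $c_2=2c_1$ appears in \cite{FV}. For instance, $B_3(-1;1,3,3)$ is harmonic, although $B_3(-1;1,1,3)$ is not.

\section{Concluding remarks}

Theorem \ref{main} expresses the Betti numbers of every regular $\vee$-system through the lengths of its covectors and those of its restrictions. It falls short of the conjecture of \cite{FV} in two respects.

First, an average of products need not be a product. We obtain factorisation and freeness only under the hypotheses of Theorems \ref{free} and \ref{factor}, and these are not necessary. For the family $AB_4$ condition \eqref{short} fails, and yet $R(m)=0$, because terms of opposite signs cancel. It would be valuable to have a general reason for this cancellation.

Second, regularity is used to construct the idempotents in Lemma \ref{alg}. By continuity, \eqref{recP} also holds for every limit of regular $\vee$-systems with the same arrangement, for example for all the systems $A_n(c)$ and $B_n(c)$. We do not know whether every $\vee$-system is such a limit.

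\end{document}
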